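# Random graphs attain the dimension count: minimum rank, Colin de Verdière parameters and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Colin de Verdière parameters $\nu$ and $\xi$ of $G(n,p)$ are asymptotic to $\sqrt p\,n$ whenever $np\to\infty$ and $n(1-p)\to\infty$. Hence almost every graph has maximum nullity at least $0.707n$, and the average minimum rank is less than $0.293n$. The previous bounds were both asymptotic to $n/2$. We determine the minimum rank asymptotically when $p\to1$, and prove the Graph Complement Conjecture for almost all graphs. The main tool is a sharp threshold theorem for generic matroids, which also proves the conjecture of Krivelevich, Lew and Michaeli on the rigidity of random graphs.

## 1. Introduction

Let $G$ be a graph on $[n]$. Let $\mathcal S(G)$ be the set of real symmetric matrices whose off-diagonal entry $A_{uv}$ is nonzero exactly when $uv\in E(G)$. The *minimum rank* $\operatorname{mr}(G)$ is the least rank in $\mathcal S(G)$, and $M(G)=n-\operatorname{mr}(G)$ is the *maximum nullity*. The least rank of a positive semidefinite member is $\operatorname{mr}_+(G)$.

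The zero forcing number $Z(G)$, studied by Gentner and Rautenbach [10] and many others, was introduced as an upper bound for $M(G)$ [1]. For a typical graph this bound says little, since $Z(G(n,1/2))=n-O(\log n)$ [14]. We study the nullity of a typical graph directly. The question of the average minimum rank was raised at the 2006 AIM workshop; see [12].

A matrix $A\in\mathcal S(G)$ has the *Strong Arnold Property* (SAP) if no nonzero symmetric matrix $B$ that vanishes on the diagonal and on $E(G)$ satisfies $AB=0$. The largest nullity of such an $A$ is $\xi(G)$ [5]. Requiring also that $A$ be positive semidefinite gives Colin de Verdière's parameter $\nu(G)$, which is minor monotone [9]. Thus
$$\nu\le\xi\le M\le Z,\qquad \operatorname{mr}\le\operatorname{mr}_+\le n-\nu .$$

### Previous results

We write "whp" for "with probability tending to 1". For fixed $p$, Hall, Hogben, Martin and Shader [12] showed that $G\sim G(n,p)$ satisfies
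$$(p-o(1))n\le\nu(G)\le\xi(G)\le(\sqrt p+o(1))n\quad\text{whp}.$$
They also showed that the average minimum rank of labelled graphs satisfies, for large $n$,
$$0.146907\,n<\operatorname{amr}(n)<0.5\,n+\sqrt{7n\ln n}.$$
Their upper bound on $\xi$ comes from a dimension count valid for every graph [12, §6]:
$$\xi(G)(\xi(G)+1)/2\le |E(G)|+1. \tag{1}$$
Their lower bound on $\nu$ is the connectivity bound of Lovász, Saks and Schrijver [19] and van der Holst [13]. Hall's recent Delta Theorem $\nu\ge\delta$ [11] gives the same value $(p-o(1))n$. To my knowledge these bounds have not been improved.

The Graph Complement Conjecture states that $\operatorname{mr}(G)+\operatorname{mr}(\overline G)\le n+2$. Its strong form is $\nu(G)+\nu(\overline G)\ge n-2$; see [4]. Even for $G(n,1/2)$, the minimum degree bound falls short of this by order $\sqrt{n\log n}$.

### New results

**Theorem 1.** Let $np\to\infty$ and $n(1-p)\to\infty$, and let $G\sim G(n,p)$. Then whp both $\nu(G)$ and $\xi(G)$ equal
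$$\sqrt p\,n+o\big(\min\{\sqrt p,\,1-\sqrt p\}\,n\big).$$
The same formula holds for every quasirandom sequence of graphs of fixed density $p\in(0,1)$, for example the Paley graphs.

**Theorem 2.** Let $np\to\infty$ and $n(1-p)\to\infty$, and let $G\sim G(n,p)$. The following hold whp.

* **(a)** $\operatorname{mr}(G)\le\operatorname{mr}_+(G)\le(1+o(1))(1-\sqrt p)\,n$. In particular, $\operatorname{amr}(n)\le(1-1/\sqrt2+o(1))\,n$.
* **(b)** If $p\to1$, then both $\operatorname{mr}(G)$ and $\operatorname{mr}_+(G)$ equal $(\tfrac12+o(1))(1-p)\,n$.
* **(c)** $\nu(G)+\nu(\overline G)>n$, so $G$ satisfies the strong Graph Complement Conjecture.

For fixed $p$, I do not prove a lower bound matching (a). By Theorem 1, such a bound for $\operatorname{mr}$ is equivalent to $M-\xi=o(n)$ whp, a possibility raised in [12].

The method also settles a problem in rigidity theory. Krivelevich, Lew and Michaeli [15, Conjecture 1.11] conjectured that, for $p=\omega(\log n/n)$, the graph $G(n,p)$ is generically rigid in asymptotically the largest dimension that its number of edges allows. Peled and Peleg [21] proved this for $p=o(n^{-1/2})$. See [16] for further partial results. We prove the whole conjecture.

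**Theorem 3.** For every $\varepsilon\in(0,1)$ there is $C_0$ such that, if $p\ge C_0\log n/n$ and $d\le(1-\varepsilon)(1-\sqrt{1-p})\,n$, then $G(n,p)$ is whp generically rigid in $\mathbb R^d$.

### Method

The constructions in [11, 19] choose one vector at a time, orthogonal to the vectors of all earlier non-neighbours. For $G(n,p)$ this needs about $(1-p)n$ dimensions.

We instead cover almost all of $G$ by small disjoint cliques and start from a block diagonal matrix with a generic low-rank block on each clique. The SAP for the pattern $G$ then splits into matrix completion problems, one for each pair of cliques. Section 2 finds the sharp threshold for these problems. Section 3 shows that the few remaining failures can be repaired cheaply, and that the matrix can then be moved into $\mathcal S(G)$.

## 2. A sharp threshold for generic matroids

Fix $m\ge3$. We consider two families $(\mathcal M_r)_{r\ge0}$ of matroids on a ground set $E$. We write $\operatorname{cl}_r$ for closure in $\mathcal M_r$. "Generic" means that the coordinates are algebraically independent over $\mathbb Q$.

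**Completion matroids.** Here $E=[m]\times[m]$. Take a generic pair $P,Q\in\mathbb R^{m\times r}$. A *dependency* is an $m\times m$ matrix $B$ with $P^TB=0$ and $BQ=0$. A set is independent if it supports no nonzero dependency. So, for $e\notin W$, we have $e\in\operatorname{cl}_r(W)$ exactly when some dependency supported on $W+e$ is nonzero at $e$. The matroid does not depend on the generic pair. For $r\le m$ the dependencies form a space of dimension $(m-r)^2$, so the rank is $m^2-(m-r)^2$.

**Rigidity matroids.** Here $E=E(K_m)$, and $\mathcal M_r$ is the generic rigidity matroid in $\mathbb R^r$. For $r\le m$ its rank is $\binom m2-\binom{m-r}2$. A graph on $[m]$ is generically rigid in $\mathbb R^r$ exactly when it spans $\mathcal M_r$ [3].

In both families, $\mathcal M_0$ has rank zero, $\mathcal M_r$ is free for $r\ge m$, and the automorphism group of $\mathcal M_r$ is transitive on $E$. Put
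$$\rho_r=\operatorname{rank}(\mathcal M_r)/|E|,\qquad R(y)=2y-y^2 .$$
The rank formulas give $|\rho_r-R(r/m)|\le1/m$ for $0\le r\le m$.

The key property is that losing one element costs at most one dimension.

**Lemma 4.** Let $r\ge1$, let $e\ne f$ be elements of $E$, and let $W\subseteq E-e$. If $e\in\operatorname{cl}_r(W)$, then $e\in\operatorname{cl}_{r-1}(W-f)$.

*Proof.* The case $r=1$ is trivial, so let $r\ge2$.

*Completion.* After transposing if necessary, $f$ lies in a row $i$ that does not contain $e$. Give $P$ and $Q$ independent standard Gaussian entries. Let $O$ be an $r\times(r-1)$ matrix with orthonormal columns perpendicular to row $i$ of $P$, chosen as a function of that row alone. Let $P'$ be $PO$ with its row $i$, which is zero, replaced by a fresh Gaussian row. Let $Q'$ consist of the first $r-1$ columns of $Q$. Both $(P,Q)$ and $(P',Q')$ are standard Gaussian pairs, so almost surely both are generic.

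Let $B$ be a dependency for $(P,Q)$ that is supported on $W+e$ and nonzero at $e$. Obtain $B'$ by setting row $i$ of $B$ to zero. Then $B'Q'=0$ and $P'^TB'=(PO)^TB=0$. Also $B'$ is supported on $W-f+e$ and is nonzero at $e$.

*Rigidity.* Choose an end $v$ of $f$ that is not an end of $e$, and let $S$ be the set of all edges at $v$. Whiteley's coning theorem [23] says that an edge set $I$ of $K_m-v$ is independent in dimension $r-1$ if and only if $I\cup S$ is independent in dimension $r$. Thus $\mathcal M_r/S$ is the restriction of $\mathcal M_{r-1}$ to $E\setminus S$. Since $e\in\operatorname{cl}_r(W\cup S)$, we get $e\in\operatorname{cl}_{r-1}(W\setminus S)\subseteq\operatorname{cl}_{r-1}(W-f)$. ∎

Fix $e\in E$. For $W\subseteq E-e$, define
$$g(W)=\max\{r: e\in\operatorname{cl}_r(W)\}.$$
By Lemma 4, $e\in\operatorname{cl}_r(W)$ if and only if $r\le g(W)$, and
$$g(W+f)-g(W-f)\in\{0,1\}\qquad(f\ne e). \tag{2}$$
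Let $W_t$ contain each element of $E-e$ independently with probability $t$, and put
$$\varphi_r(t)=\Pr[e\in\operatorname{cl}_r(W_t)]=\Pr[g(W_t)\ge r].$$
By symmetry, $\varphi_r$ does not depend on $e$.

We locate the threshold of $\varphi_r$ by an area identity and then show that it is sharp. This plan comes from coding theory [17]. The first inequality below is a form of the closure estimate in [18].

**Lemma 5.** For $0<t\le1$ we have $\varphi_r(t)\ge1-\rho_r/t$ and $\rho_r\,\varphi_r(t)\le t$.

*Proof.* The expected rank of a random subset of $E$ of density $u$ has derivative $|E|(1-\varphi_r(u))$. Hence
$$\int_0^1(1-\varphi_r(u))\,du=\rho_r .$$
The integrand is nonincreasing, so $t(1-\varphi_r(t))\le\rho_r$. This is the first inequality.

If $kt\le u$, then $W_u$ can be coupled to contain $k$ independent copies of $W_t$. Therefore $1-\varphi_r(u)\le(1-\varphi_r(t))^{\lfloor u/t\rfloor}$. When $\varphi_r(t)>0$, integrating gives $\rho_r\le t/\varphi_r(t)$. ∎

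The next proof is the entropy method [6, 7], with the density varying together with the exponent.

**Lemma 6.** For $0<a<b\le1$ and $r\le s$,
$$\varphi_s(a)\,\big(1-\varphi_r(b)\big)\le(a/b)^{(s-r)/2}.$$

*Proof.* For real $\lambda$, let $h=\exp(\lambda g)$ and $\Lambda(t,\lambda)=\mathbb E\,h(W_t)$. Write
$$\operatorname{Ent}h=\mathbb E[h\ln h]-\mathbb Eh\,\ln\mathbb Eh=\lambda\,\partial_\lambda\Lambda-\Lambda\ln\Lambda .$$
Entropy is subadditive on product spaces [7, Chapter 4]. That is, $\operatorname{Ent}h\le\sum_f\mathbb E\operatorname{Ent}_fh$, where $\operatorname{Ent}_f$ is taken in the coordinate $f$ with all other coordinates fixed.

Let $h_0$ and $h_1$ be the values of $h$ with $f$ absent and present. Jensen's inequality and (2) give
$$\operatorname{Ent}_fh\le\operatorname{Cov}_f(h,\ln h)=t(1-t)\,\lambda(h_1-h_0)\le t\lambda(h_1-h_0).$$
The last step uses $\lambda(h_1-h_0)\ge0$, which holds for either sign of $\lambda$. Since $\partial_t\Lambda=\sum_f\mathbb E(h_1-h_0)$, we obtain
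$$\lambda\,\partial_\lambda\Lambda-\Lambda\ln\Lambda\le\lambda t\,\partial_t\Lambda. \tag{3}$$

Put $t_0=\sqrt{ab}$ and $\lambda_0=\frac12\ln(b/a)$. For $|\lambda|\le\lambda_0$, let $\Phi(\lambda)=\Lambda(t_0\exp(-\lambda),\lambda)$. Then (3) says that $\lambda\Phi'\le\Phi\ln\Phi$. Hence $\lambda^{-1}\ln\Phi(\lambda)$, which extends continuously across $0$ because $\Phi(0)=1$, is nonincreasing. Comparing its values at $\pm\lambda_0$ gives
$$\mathbb E\exp(\lambda_0g(W_a))\cdot\mathbb E\exp(-\lambda_0g(W_b))\le1 .$$
The first factor is at least $\exp(\lambda_0s)\varphi_s(a)$. The second is at least $\exp(-\lambda_0r)(1-\varphi_r(b))$. ∎

**Theorem 7.** For every $\varepsilon\in(0,1)$ there are $c,C>0$ with the following property. For either family, every $m\ge3$ and every $t\in(0,1]$, with $x=1-\sqrt{1-t}$:

* **(i)** if $r\le(1-\varepsilon)xm$, then $1-\varphi_r(t)\le C\exp(-ctm)$;
* **(ii)** if $s\ge(1+\varepsilon)xm$, then $\varphi_s(t)\le C\exp(-ctm)$.

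*Proof.* By increasing $C$, we may assume that $tm$ is large in terms of $\varepsilon$. We have $R(x)=t$ and $t/2\le x\le t$. The function $R$ is 2-Lipschitz on $[0,1]$, and
$$R(z)-R(y)=(z-y)(2-y-z)\ge(z-y)^2/z\qquad(0\le y<z\le1). \tag{4}$$
Put $\gamma=\varepsilon^2/30$.

(i) Let $s=\lceil(1-\varepsilon/2)xm\rceil$, so that $s-r\ge\varepsilon tm/4$. By (4),
$$\rho_s\le t-\varepsilon^2t/8+3/m\le(1-2\gamma)t .$$
For $a=(1-\gamma)t$, Lemma 5 gives $\varphi_s(a)\ge\gamma$. Lemma 6 with $b=t$ now gives
$$1-\varphi_r(t)\le\gamma^{-1}(1-\gamma)^{\varepsilon tm/8}.$$

(ii) If $(1+\varepsilon)x\ge1$, then $\mathcal M_s$ is free and $\varphi_s=0$. Otherwise let $r=\lfloor(1+\varepsilon/2)xm\rfloor$, so that again $s-r\ge\varepsilon tm/4$. By (4),
$$1\ge\rho_r\ge t+\varepsilon^2t/12-3/m\ge(1+2\gamma)t .$$
For $b=(1+\gamma)t$, Lemma 5 gives $1-\varphi_r(b)\ge\gamma/2$. Lemma 6 with $a=t$ now gives
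$$\varphi_s(t)\le2\gamma^{-1}(1+\gamma)^{-\varepsilon tm/8}.\qquad∎$$

**Proof of Theorem 3.** Apply Theorem 7(i) to the rigidity matroids, with $m=n$ and $t=p$, and take $C_0=3/c$. Each pair of vertices lies outside $\operatorname{cl}_d(E(G))$ with probability at most $Cn^{-3}$. By the union bound, whp $E(G)$ spans $\mathcal M_d$. ∎

## 3. Repairing an orthogonal representation

Let $H=\overline G$. For a matrix $P\in\mathbb R^{n\times d}$ with rows $P_v$, put
$$\Gamma(P)=\big(\langle P_u,P_v\rangle\big)_{uv\in E(H)} .$$
Call $P$ a *representation* if $\Gamma(P)=0$. Nothing is required on the edges of $G$, and zero rows are allowed.

Identify $\mathbb R^{E(H)}$ with the symmetric matrices supported on $E(H)$. These have zero diagonal. A *stress* of $P$ is such a matrix $B$ with $BP=0$. We have
$$\langle B,D\Gamma_P(Q)\rangle=\operatorname{tr}(Q^TBP),$$
so the stresses form the orthogonal complement of the image of the derivative $D\Gamma_P$.

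Recall that a graph is *$k$-degenerate* if every nonempty subgraph has a vertex of degree at most $k$.

**Lemma 8.** Let $P\in\mathbb R^{n\times d}$ be a representation. Suppose that all stresses of $P$ are supported on one $k$-degenerate subgraph $F\subseteq H$. Then
$$\nu(G)\ge n-d-2k-1 .$$

*Proof.* We may assume that $k$ is an integer.

*Step 1: vectors for $F$.* This is a greedy construction in the style of [19, 20]. Order the vertices so that each has at most $k$ earlier $F$-neighbours. We choose vectors $Y_v\in\mathbb R^{2k}$ in this order, so that:

* $Y_v$ is orthogonal to the vectors of the earlier $F$-neighbours of $v$;
* for every $w$, the vectors of the earlier $F$-neighbours of $w$ are linearly independent.

The first condition confines $Y_v$ to a subspace of dimension at least $k$. The second asks it to avoid finitely many subspaces of dimension at most $k-1$. So the choice is possible.

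No nonzero symmetric $B$ supported on $F$ satisfies $BY=0$. Indeed, the last nonzero row of $B$ would give a linear dependence among the earlier neighbours of that vertex. Consequently,
$$B\mapsto(BP,BY)\ \text{ is injective on }\mathbb R^{E(H)}. \tag{5}$$

*Step 2: a representation without stresses.* The vector $\Gamma(Y)$ vanishes on $F$, so it is orthogonal to every stress of $P$. Hence there is $Q_0$ with $D\Gamma_P(Q_0)=-\Gamma(Y)$. Define
$$\Psi(\tau,Q,Y')=D\Gamma_P(Q)+\Gamma(Y')+\tau\,\Gamma(Q).$$
Then $\Psi(0,Q_0,Y)=0$. By (5), the derivative of $\Psi$ in $(Q,Y')$ is surjective at this point. The implicit function theorem gives solutions of $\Psi(\tau,Q_\tau,Y_\tau)=0$ with $(Q_\tau,Y_\tau)\to(Q_0,Y)$ as $\tau\to0$.

For small $\tau>0$, set
$$P'=\big[\,P+\tau Q_\tau\ \big|\ \sqrt\tau\,Y_\tau\,\big].$$
Then $\Gamma(P')=\tau\Psi(\tau,Q_\tau,Y_\tau)=0$. A stress of $P'$ annihilates both $P+\tau Q_\tau$ and $Y_\tau$. Injectivity in (5) is an open condition, so $P'$ has no nonzero stress.

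*Step 3: making the edge entries nonzero.* The representations in $\mathbb R^{n\times(d+2k+1)}$ with no nonzero stress form a real analytic manifold, because $D\Gamma$ is surjective at each of them. Let $\mathcal C$ be the connected component containing $[P'\mid0]$.

For $uv\in E(G)$, the line $\sigma\mapsto[P'\mid\sigma\mathbf 1_{\{u,v\}}]$ lies in $\mathcal C$. Along this line, rows $u$ and $v$ have inner product $\langle P'_u,P'_v\rangle+\sigma^2$. So this inner product is an analytic function that is not identically zero on $\mathcal C$. Since $\mathcal C$ is connected, the product of these functions over all $uv\in E(G)$ is nonzero at some $P''\in\mathcal C$.

The matrix $A=P''P''^T$ is positive semidefinite, belongs to $\mathcal S(G)$, and has rank at most $d+2k+1$. For symmetric $B$, the equation $AB=0$ is equivalent to $BP''=0$. Hence $A$ has the SAP. ∎

## 4. Proof of Theorem 1

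Write $q=1-p$ and $x=1-\sqrt p$. Thus $H=\overline G\sim G(n,q)$ and $q/2\le x\le q$.

### 4.1 The upper bound

Let $\omega\to\infty$ arbitrarily slowly. By Chebyshev's inequality, whp $2|E(G)|+2\le pn^2+\omega\sqrt p\,n$. Then (1) gives $\xi(G)\le\sqrt p\,n+\omega$. This suffices, because $\min\{\sqrt p,x\}\,n\to\infty$.

For the lower bound on $\nu$, we may pass to subsequences and assume that either $p\ge p_0$ for a constant $p_0>0$, or $p\to0$.

### 4.2 The case $p\ge p_0$

**Lemma 9.** Fix $\varepsilon\in(0,1)$ and put $\eta=\varepsilon^2/12$. If $qn\to\infty$, then whp every subgraph of $G(n,q)$ with at most $\eta qn^2$ edges is $\varepsilon qn$-degenerate.

*Proof.* Otherwise there is a subgraph with minimum degree greater than $\varepsilon qn$ and at most $\eta qn^2$ edges. It has $s\le2\eta n/\varepsilon$ vertices, and these span at least $\varepsilon qns/2$ edges. Put $y=\mathrm es/(\varepsilon n)$, so that $y\le1/2$. By the Chernoff bound, the probability that such a set of size $s$ exists is at most
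$$\binom ns y^{\varepsilon qns/2}\le\Big(\frac{\mathrm e^2}{\varepsilon}\,y^{\varepsilon qn/2-1}\Big)^s .$$
The expression in parentheses tends to zero uniformly in $s$, so the sum over $s\ge1$ is $o(1)$. ∎

Fix $\varepsilon,\delta\in(0,1)$, and take $c,C$ from Theorem 7. Choose a constant $K\ge3/\varepsilon$ with $C\exp(-cK)\le\delta$. Set
$$m=\lceil K/q\rceil,\qquad r=\lceil(1+\varepsilon)xm\rceil .$$
Then $m=o(n)$ and $r\le(1+2\varepsilon)xm$. Theorem 7(ii) for the completion matroids gives
$$\varphi_r(q)\le\delta. \tag{6}$$
Also $p^m\ge\exp(-qm/p)\ge\exp(-(K+1)/p_0)$. So we can fix a constant $T$ with $(1-p^m)^T\le\delta$.

**Covering by cliques.** Split the vertices into $L=\lceil1/\delta\rceil$ parts of nearly equal size. In each part keep $T$ open cliques of $G$, initially empty, and process the vertices in order. Put each vertex into the first open clique to which it is completely joined, and discard it if there is none. When a clique reaches size $m$, close it and open a new empty one.

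Let $V_1,\dots,V_\ell$ be the closed cliques. They depend only on the pairs inside parts. Each vertex is discarded with probability at most $\delta$. So for large $n$, the expected number of vertices not covered by the $V_i$ is at most $\delta n+LTm\le2\delta n$.

**The representation.** Let $P\in\mathbb R^{n\times\ell r}$ be block diagonal, with jointly generic $m\times r$ blocks $P^{(i)}$ on the rows $V_i$ and zero rows at the uncovered vertices. No edge of $H$ lies inside any $V_i$, so $P$ is a representation. It has $\ell r\le(1+2\varepsilon)xn$ columns.

If $B$ is a stress of $P$, then for all $i\neq j$ its block $B_{ij}=B[V_i,V_j]$ satisfies
$$(P^{(i)})^TB_{ij}=0,\qquad B_{ij}P^{(j)}=0 .$$
Thus $B_{ij}$ is a dependency of the completion matroid $\mathcal M_r$ on $V_i\times V_j$. It follows that every stress is supported on the graph $F$ formed by the following edges of $H$:

1. edges inside a part;
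2. edges between different parts that have an uncovered end;
3. edges between cliques $V_i,V_j$ in different parts that lie in the $\mathcal M_r$-closure of the other edges of $H$ between $V_i$ and $V_j$.

**Counting these edges.** The expected number of edges of the first kind is at most $\delta qn^2/2$. Pairs between different parts are independent of the cliques. So the expected number of the second kind is at most $2\delta qn^2$. Given the cliques, a pair between cliques in different parts is an edge of the third kind with probability $q\varphi_r(q)$, which is at most $\delta q$ by (6). Altogether,
$$\mathbb E|E(F)|\le3\delta qn^2 .$$

By Markov's inequality and Lemma 9, $F$ is $\varepsilon qn$-degenerate with probability at least $1-3\delta/\eta-o(1)$. On this event, Lemma 8 gives, for large $n$,
$$n-\nu(G)\le(1+2\varepsilon)xn+2\varepsilon qn+1\le(1+7\varepsilon)xn .$$
Since $\delta$ is arbitrary, this inequality holds whp. Since $\varepsilon$ is arbitrary, whp $\nu(G)\ge\sqrt p\,n-o(xn)$. As $p\ge p_0$, this is the required bound.

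### 4.3 The case $p\to0$

Fix $\varepsilon\in(0,1)$. Couple $G$ to contain independent random graphs $G_1\sim G(n,\varepsilon p)$ and $G_2\sim G(n,(1-\varepsilon)p)$. Since $\varepsilon pn\to\infty$, whp $G_1$ contains a path on $(1-o(1))n$ vertices [2].

Cut from this path $N$ disjoint segments, each with $k=\lfloor\sqrt{\varepsilon/p}\rfloor$ vertices, where
$$N=(1+o(1))\,n\sqrt{p/\varepsilon}\to\infty .$$
Contract the segments and keep only the edges of $G_2$ between them. The resulting minor of $G$ is distributed as $G(N,p')$, where
$$p'=1-(1-(1-\varepsilon)p)^{k^2}\longrightarrow1-\exp(-\varepsilon(1-\varepsilon))\ge\varepsilon(1-\varepsilon)^2 .$$
By minor monotonicity and Section 4.2, whp
$$\nu(G)\ge(\sqrt{p'}-o(1))N\ge(1-\varepsilon-o(1))\sqrt p\,n .$$
Letting $\varepsilon\to0$ completes the proof for random graphs.

### 4.4 Quasirandom graphs

Quasirandomness of density $p$ means that, for every fixed $k$, the graph induced on a random ordered $k$-tuple of distinct vertices converges in distribution to $G(k,p)$ [8]. The upper bound again follows from (1).

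For the lower bound, choose $m,r,T$ as in Section 4.2. They are now constants. Fix $N\ge Tm/\delta$. Order the vertices at random and cut the order into parts of size $N$, leaving fewer than $N$ vertices aside. Construct the cliques, $P$ and $F$ as before, and put all edges of $H$ at the leftover vertices into $F$.

The number of edges of $F$ between two given parts is a bounded function of the ordered graph induced on those $2N$ vertices. In $G(2N,p)$, each part has at most $2\delta N$ uncovered vertices on average, so this function has mean at most $5\delta N^2$. Only $O(n)$ pairs do not join two different parts. By quasirandomness, $\mathbb E|E(F)|\le3\delta n^2$ for large $n$.

Fix an ordering with $|E(F)|\le3\delta n^2$. Any graph with $j$ edges is $\sqrt{2j}$-degenerate, so Lemma 8 gives
$$n-\nu(G)\le(1+2\varepsilon)xn+2\sqrt{6\delta}\,n+1 .$$
Letting $\varepsilon,\delta\to0$ completes the proof of Theorem 1. ∎

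## 5. Proof of Theorem 2

**(a)** This follows from Theorem 1 and $\operatorname{mr}_+\le n-\nu$. For the average, take $p=1/2$ and use $\operatorname{mr}\le n$ on the exceptional event.

**(b)** Here $q=1-p\to0$, so $1-\sqrt p=(\frac12+o(1))q$ and (a) gives the upper bound.

For the lower bound we count zero patterns, as in [12]. By [22], a list of $N$ polynomials of degree at most $2$ in $D$ variables has at most $\binom{2N+D}{D}$ zero patterns. A real symmetric matrix of rank at most $r$ has the form $PJP^T$, where $P\in\mathbb R^{n\times r}$ and $J$ is one of $r+1$ diagonal sign matrices. So at most
$$(r+1)\binom{n^2+rn}{rn}\le(r+1)\Big(\frac{\mathrm e(n+r)}{r}\Big)^{rn}$$
graphs on $[n]$ have minimum rank at most $r$. For fixed $\varepsilon\in(0,1)$ and $r=\lfloor(1-\varepsilon)qn/2\rfloor$, this number is at most
$$(1/q)^{(1-\varepsilon+o(1))qn^2/2}.$$
Whp $G$ has at least $(1-\varepsilon/2)qn^2/2$ non-edges. Each particular graph with that many non-edges has probability at most $q^{(1-\varepsilon/2)qn^2/2}$. Hence $\Pr[\operatorname{mr}(G)\le r]\to0$.

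**(c)** By symmetry assume $p\le1/2$. Theorem 1, applied to $G$ and to $\overline G$, gives whp
$$\nu(G)=(1+o(1))\sqrt p\,n,\qquad n-\nu(\overline G)=(1+o(1))\big(1-\sqrt{1-p}\big)n .$$
Since $1-\sqrt{1-p}\le p\le\sqrt{p}/\sqrt2$, the first quantity exceeds the second for large $n$. ∎
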